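\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\red}{red}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\Mbar}{{\overline M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\main}{\mathrm{main}}
\newcommand{\pt}{\mathrm{pt}}

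\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Descendant invariants of toric varieties]{Descendant invariants of toric varieties as tropical intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rau proved that the rational descendant Gromov-Witten invariants of $\PP^1$, $\PP^2$ and $\PP^1\times\PP^1$ are intersection numbers on tropical moduli spaces, provided that Psi-classes occur only at point conditions. We remove both restrictions. For every smooth projective toric variety and every curve class we give an explicit cycle, in one of the same non-compact moduli spaces, which computes all ordinary genus zero descendant invariants. We also determine when no correction is needed. With at least one point condition and with Psi-classes only at points, the uncorrected tropical invariants equal the classical ones in all curve classes exactly for products of projective spaces, toric del Pezzo surfaces and one further threefold.
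\end{abstract}

\maketitle

\section*{Introduction}

Tropical intersection theory attaches descendant invariants to every smooth projective toric variety $X$. They count rational tropical curves subject to incidence and valence conditions. Two kinds of results connect these numbers with algebraic geometry.
\begin{itemize}
\item
They agree with the \emph{ordinary} descendant invariants of $\PP^2$ (\cite{MR09}) and of $\PP^1$ and $\PP^1\times\PP^1$ (\cite[5.18 and 5.20]{Ra16}) if Psi-classes are attached to point conditions only. Without Psi-classes, toric del Pezzo surfaces are covered by \cite{Mi05}, and the case of $\PP^r$ is indicated in \cite[5.22]{Ra16}. Further descendants of $\PP^2$ are obtained from modified counts in \cite{GrM10} and \cite{Ov15}.
\item
For every $X$ they agree with the \emph{logarithmic} invariants relative to the toric boundary (\cite{NS06}, \cite{Ran17}, and with Psi-classes \cite{GrA18}, \cite{MaRu20}). Mandel and Ruddat also prove comparison results between logarithmic and ordinary invariants, which explain how the two kinds of Psi-classes differ (\cite[section 5]{MaRu20}).
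\end{itemize}
For general $X$ there is a difficulty besides the Psi-classes. Stable maps with components in the toric boundary can be obstructed, and they fill out components of the moduli space which tropical curves of the same degree do not see. Rau points to this problem for the blow-ups of $\PP^2$ and suggests looking for correction terms (\cite[5.17]{Ra16}).

We prove two main theorems. Theorem \ref{main1} supplies the correction terms in general. For any $X$, any effective class $\beta\neq0$ and any $n$ we define a tropical cycle $\calM_n^{\vir}(\beta)$ and rational functions $\bar\psi_{x_i}$ such that
\[
\langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)\rangle^X_\beta
=\deg\Big(\prod_{i=1}^n\bar\psi_{x_i}^{\,a_i}\cdot\ev_{x_i}^*(\gamma_i)\cdot\calM_n^{\vir}(\beta)\Big)
\]
for all $a_i\geq0$ and all $\gamma_i\in H^*(X)$. The cycle is a single product of explicit rational functions on a space of tropical curves in $\RR^r$, $r=\dim X$, of larger degree and with additional marked leaves. No positivity is assumed, and the formula involves neither a mirror map nor a recursion.

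Theorem \ref{main2} gives the exact range of the uncorrected equality. Consider invariants with at least one point condition and with Psi-classes only at point conditions. The tropical and the classical ones coincide in all curve classes if and only if $X$ is
\begin{itemize}
\item a product of projective spaces,
\item the blow-up of $\PP^2$ in one, two or three torus-fixed points, or
\item the small resolution of the quadric cone over $\PP^1\times\PP^1$.
\end{itemize}
For Fano varieties it is enough to test the classes which come from tropical degrees. So Rau's theorem holds verbatim for a toric Fano manifold if and only if it is a surface or a product of projective spaces.

Several ingredients are borrowed. Rigidifying maps by hypersurface sections goes back to \cite{FP97} and \cite{CM07}. Presenting the virtual class by twisting the Cox line bundles is due to Ciocan-Fontanine and Kim (\cite{CK10}); our point is to arrange the twist inside a proper space whose main component can be tropicalized. That curves in exceptional divisors can make Gromov-Witten invariants non-enumerative was observed by Gathmann (\cite{Ga01}).

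\smallskip
Section \ref{sec1} fixes notation and recalls how tropical and classical intersection numbers are compared. Section \ref{sec2} constructs the virtual cycle and proves the first theorem; the later sections do not depend on it. Section \ref{sec3} treats the varieties in the above list. In section \ref{sec4} we show that the tropical invariants with one distinguished point condition are polynomial in the degree and evaluate these polynomials at degrees with negative entries. Section \ref{sec5} combines this with the toric mirror theorem to exclude all other varieties.

\section{Intersection theory}\label{sec1}

\subsection{Tropical descendant invariants}

Throughout, $X$ is a smooth projective toric variety of dimension $r\geq1$ over $\CC$ with dense torus $\TT$. Cohomology classes, cycles and slopes have rational coefficients. For a ray $\rho$ of the fan, let $v_\rho$ be its primitive generator, $D_\rho$ its divisor, and $\varphi_\rho$ the conewise linear function which is $1$ on $v_\rho$ and $0$ on the other rays.

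We identify $\beta\in H_2(X,\ZZ)$ with the vector of the numbers $\beta_\rho=D_\rho\cdot\beta$, which satisfies $\sum\beta_\rho v_\rho=0$. We write $\beta=\beta^+-\beta^-$ for the decomposition into positive and negative entries, $|\cdot|$ for the sum of the entries, and $\nu(\beta)$ for the number of negative entries. Thus $|\beta|=-K_X\cdot\beta$. If $\beta$ is the class of an irreducible curve, the rays with $\beta_\rho<0$ span a cone, whose torus orbit we denote by $O_\beta$.

We call $\beta$ \emph{positive} if $\beta^-=0$, and then put $\beta!=\prod\beta_\rho!$. For positive $\beta\ne0$ let $\Delta$ be the labelled degree with $\beta_\rho$ leaves of direction $v_\rho$. For $n\geq1$ let $\calM_n(\beta)=\calM_n^{\mathrm{lab}}(\RR^r,\Delta)$ be the fan of rational tropical curves of degree $\Delta$ with $n$ contracted marked leaves, as in \cite[section 3]{Ra16}. It has dimension $|\beta|+r-3+n$ and carries evaluation maps $\ev_k$ and Psi-functions $\psi_k$. For a set $I$ of leaves, $\varphi_I$ is the length of the bounded edge separating $I$ from the other leaves, or $0$ if there is no such edge. The sum of the directions of the leaves in $I$ is denoted by $v_I$.

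A class $\gamma\in H^*(X)$ is a polynomial in the $D_\rho$. The same polynomial in the functions $\varphi_\rho\circ\ev_k$ is the pull-back $\ev_k^*(\gamma)$ of the tropical cycle associated to $\gamma$. We put
\[
\langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)\rangle^{\trop}_\beta
=\frac1{\beta!}\deg\Big(\prod_{k=1}^n\psi_k^{a_k}\cdot\ev_k^*(\gamma_k)\cdot\calM_n(\beta)\Big).
\]
If $\beta$ is not positive, there are no tropical curves of class $\beta$ and this number is defined to be $0$. The ordinary genus zero invariants are denoted by $\langle\cdots\rangle^X_\beta$. We leave out the class $\beta=0$, for which see \cite[5.16]{Ra16}.

\subsection{Tropicalizing divisor classes}

Let $U=U_n(\beta)$ be the space of maps $\PP^1\to X$ of class $\beta$ with $n$ distinct marked points mapping to $\TT$ which meet the toric boundary transversally in smooth points, labelled by $\Delta$. Then $U\cong M_{0,[n]\sqcup\Delta}\times\TT$. An \emph{arc} $u$ is a point of $U$ over the field of Puiseux series. It determines a tropical curve $\trop(u)\in\calM_n(\beta)$. The underlying tree is the dual graph of the stable limit curve, the lengths are the thicknesses of the nodes, and the position of a vertex records the orders of the characters of $\TT$ along the corresponding component.

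A \emph{model} of $U$ is a smooth complete variety containing $U$ as a dense open subset. A divisor class on a model is \emph{represented} by a conewise linear function $g$ on a subdivision of $\calM_n(\beta)$ if it contains a divisor, supported off $U$, whose order on every arc $u$ is $g(\trop(u))$. This notion is compatible with passing to higher models. If $U$ maps to a proper Deligne-Mumford stack, divisor classes on the stack pull back to all sufficiently high models by way of the coarse space, and we use the same word for them.

The boundary divisors of $\Mbar_{0,[n]\sqcup\Delta}$ are represented by the $\varphi_I$, and $\ev_k^*D_\rho$ is represented by $\varphi_\rho\circ\ev_k$. The Psi-classes of $\Mbar_{0,[n]\sqcup\Delta}$ and the tropical Psi-divisors are given by the same sums of boundary divisors (\cite[section 2]{Ra16}). So we may take $\psi_k$ to be a function representing the $k$-th Psi-class.

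\begin{lemma}[cf.\ \cite{Ka12}, \cite{GrA18}]\label{compare}
If the divisor classes $G_1,\dots,G_{\dim U}$ on a model of $U$ are represented by $g_1,\dots,g_{\dim U}$, their intersection number is $\deg(g_1\cdots g_{\dim U}\cdot\calM_n(\beta))$.
\end{lemma}

\begin{proof}
A fine enough unimodular subdivision of $\calM_n(\beta)$ makes all $g_i$ linear on cones and defines a smooth toroidal modification of $\Mbar_{0,[n]\sqcup\Delta}\times X$, with one stratum for each cone. The values of $g_i$ on the rays define a boundary divisor whose order on arcs is $g_i\circ\trop$. On a common model it equals the given divisor, since coefficients can be read off from transversal arcs. We may therefore work on the toroidal model. There the degrees of $G_1\cdots G_k$ on the $k$-dimensional closed strata are the weights of $g_1\cdots g_k\cdot\calM_n(\beta)$. Indeed, subtract a linear function from $g_k$ so that it vanishes on the cone in question. Then both numbers arise from those for $k-1$ by the same sum over the adjacent cones.
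\end{proof}

\subsection{Quasimaps}\label{quasi}

Let $C$ be a nodal curve of genus zero with distinct smooth points $x_1,\dots,x_n$. These points and the nodes are called \emph{special}. A \emph{quasimap} from $C$ to $X$ consists of line bundles $L_\rho$ with sections $s_\rho$ and compatible trivializations of $\bigotimes L_\rho^{\langle\chi,v_\rho\rangle}$ for the characters $\chi$ of $\TT$. The sections must be Cox coordinates of a map to $X$ outside finitely many \emph{base points}, none of which is special. The class of the quasimap is $(\deg L_\rho)_\rho$. An ample class has non-negative degree on each component, and degree zero only if the component has no base points and is contracted. We also allow \emph{auxiliary} markings $y_1,\dots,y_m$. These are non-special points which may coincide with each other and with base points.

All our moduli stacks of maps and quasimaps are open in the stack of sections of $\bigoplus L_\rho$ over the smooth stack of marked curves with line bundles. Their virtual classes are defined by the complex $R\pi_*\bigoplus L_\rho$, where $\pi$ is the universal curve. For stable maps this is the usual virtual class (\cite[sections 3.2 and 5]{CK10}, \cite[section 2]{CK16}).

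Call a quasimap \emph{free} if every $L_\rho$ has non-negative degree on every component. The free locus of a moduli stack $Q$ is open in a vector bundle over the stack of curves with line bundles. Hence it is smooth, and its virtual class is its fundamental class. It is empty unless $\beta$ is positive. In that case its general member has smooth domain, distinct markings and general sections, so $U_{n+m}(\beta)$ dominates it with degree $\beta!$. We denote its closure by $Q^{\main}$.

\section{A virtual cycle on the space of parametrized curves}\label{sec2}

\subsection{The construction}

Choose an ample divisor $A=\sum\alpha_\rho D_\rho$ such that all $A+D_\rho$ are nef, and a class $w\in H_2(X,\ZZ)$ with all $w_\rho\geq1$. Given $n\geq0$ and an effective class $\beta\neq0$, put
\[
d=A\cdot\beta,\qquad B=rd,\qquad K=r(n+2d)+2,\qquad m=Kd,\qquad\hat\beta=\beta+mw.
\]
The class $\hat\beta$ is positive since $\beta_\rho\geq-d$. We work on $\calM_{n+m}(\hat\beta)$, with marked leaves $x_1,\dots,x_n$ and auxiliary marked leaves $y_1,\dots,y_m$. The latter are divided into $K$ groups of $d$ elements, and $j\sim k$ means that $y_j$ and $y_k$ are in the same group.

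For a marked leaf $l$ of either kind, let $\calI(l)$ be the collection of those sets $I$ of at least two leaves which contain $l$, at most $B$ auxiliary leaves, and no $x_i$ different from $l$. Define
\[
\bar\psi_l=\psi_l-\sum_{I\in\calI(l)}\varphi_I,\qquad
\overline{\ev}_j=\ev_{y_j}-\sum_{I\in\calI(y_j)}\varphi_Iv_I,\qquad
\lambda_j(b)=\sum_{b\in I\in\calI(y_j)}\varphi_I,
\]
where $b\neq y_j$ is any leaf. In a given curve, the edges belonging to $\calI(y_j)$ form a path starting at $y_j$. Its other end has position $\overline{\ev}_j$, and $\lambda_j(b)$ is the length of the part of the path which separates this end from $b$. Finally we put
\begin{align*}
u_{\rho j}&=\varphi_\rho\circ\overline{\ev}_j+\sum_{b\text{ of direction }v_\rho}\lambda_j(b),\\
e_{\rho jc}&=u_{\rho j}+c\,\bar\psi_{y_j}-w_\rho\sum_{k<j}\lambda_j(y_k)\qquad(0\leq c<w_\rho),\\
h_j&=\sum_\rho\alpha_\rho\Big(u_{\rho j}+w_\rho\bar\psi_{y_j}-w_\rho\sum_{k\neq j}\lambda_j(y_k)\Big)-\sum_{k<j,\;k\sim j}\lambda_j(y_k).
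\end{align*}

\begin{definition}
The \emph{tropical virtual cycle} is
\[
\calM_n^{\vir}(\beta)=\frac1{\hat\beta!\,(d!)^K}\prod_{j=1}^m\Big(h_j\cdot\prod_\rho\prod_{c=0}^{w_\rho-1}e_{\rho jc}\Big)\cdot\calM_{n+m}(\hat\beta).
\]
It has the expected dimension $|\beta|+r-3+n$.
\end{definition}

\subsection{Adding auxiliary points}

For a quasimap put $\calA=\bigotimes L_\rho^{\alpha_\rho}$; the \emph{degree} of a subcurve is the degree of $\calA$ on it. Give the $x_i$ weight $1$ and the $y_j$ weight $\delta=1/(B+\frac12)$. Note that $m\delta>2$. We use two proper Deligne-Mumford stacks from \cite[section 2.2]{CK16}.
\begin{itemize}
\item
$P$ parametrizes maps of class $\beta$ such that each contracted component has at least three special points, or two special points and an auxiliary point.
\item
$Q(\beta)$ parametrizes quasimaps of class $\beta$ such that at most $B$ auxiliary points coincide and $\omega_C(\sum x_i+\delta\sum y_j)\otimes\calA^\varepsilon$ is ample for all small $\varepsilon>0$.
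\end{itemize}
The forgetful map $p:P\to\Mbar_{0,n}(X,\beta)$ is an iterated universal curve. It is flat, and $[P]^{\vir}=p^*[\Mbar_{0,n}(X,\beta)]^{\vir}$ (cf.\ \cite{BM09}). The stack $Q(\beta)$ maps to Hassett's space $\overline H$ of weighted stable curves (\cite{Ha03}). This map contracts the components on which $\omega_C(\sum x_i+\delta\sum y_j)$ has degree zero. By the choice of $\delta$, \emph{these components carry no auxiliary point}.

Choose $F_1,\dots,F_K\in H^0(X,A)$ such that no $r+1$ of them have a common zero. Let $Y_g$ be the sum of the auxiliary points in the $g$-th group. On both stacks the $F_g(s)$ define a section of the rank $m$ bundle
\[
\calF=\bigoplus_{g=1}^K\pi_*(\calA|_{Y_g}).
\]
Call a member of $P$ \emph{tame} if every point and every contracted connected subcurve carries at most $B$ auxiliary points, and every component of degree $e>0$ carries at least $(B+1)e$ of them. The domain of a tame map is a weighted stable curve. The conditions are open, so the tame maps form an open substack of both $P$ and $Q(\beta)$, with the same virtual class.

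\begin{lemma}\label{tame}
In both $P$ and $Q(\beta)$, the section of $\calF$ vanishes only at tame maps.
\end{lemma}

\begin{proof}
Consider a zero of the section. A connected subcurve of degree zero, or a point which is not a base point, is mapped to one point of $X$. At most $r$ of the $F_g$ vanish there, so it carries at most $rd=B$ auxiliary points. Their weight is less than $1$. Hence also in the case of $Q(\beta)$ the components of degree zero satisfy the stability condition of $P$.

In particular each of these components has at least two special points. So a maximal connected subcurve of degree zero contains some $x_i$ or joins at least two of the at most $d$ components of positive degree. As the dual graph is a tree, the nodes have at most $n+d-1$ different images in $X$. If $C$ is reducible, every component contains a node. Therefore, whether or not $C$ is reducible, there are at most $r(n+d)$ indices $g$ for which $F_g(s)$ vanishes on a whole component.

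More than $B$ indices remain. For them, the zero scheme of $F_g(s)$ is a divisor of degree $d$ containing $Y_g$, so it equals $Y_g$. A base point would lie in all these $Y_g$, which is not allowed. A component of degree $e$ contains $e$ points of each of them.
\end{proof}

Let $\Psi_i$ be the following class on $\overline H$: the cotangent class at $x_i$, minus all boundary divisors on which a node separates $x_i$ together with between $1$ and $B$ auxiliary points from all other markings.

\begin{lemma}\label{rigid}
We have
\[
(d!)^K\,\langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)\rangle^X_\beta
=\int_{[Q(\beta)]^{\vir}}c_m(\calF)\prod_i\Psi_i^{a_i}\ev_{x_i}^*\gamma_i.
\]
\end{lemma}

\begin{proof}
We first compute the degree of $c_m(\calF)$ on the fibre of $p$ over a stable map $f$. For this we may choose the hypersurfaces $F_g=0$ so that they meet $f$ transversally in $m$ different non-special points. The section then has $(d!)^K$ reduced zeros on the fibre. Hence the left hand side is the integral of $c_m(\calF)\prod(p^*\psi_i)^{a_i}\ev_{x_i}^*\gamma_i$ over $[P]^{\vir}$.

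The class $p^*\psi_i$ is the cotangent class at $x_i$ minus the boundary divisors on which a node cuts off a contracted subcurve whose markings are $x_i$ and some auxiliary points. For a tame map, one side of a node is contracted if and only if it carries at most $B$ auxiliary points. So the line bundles $p^*\psi_i$ and $\Psi_i$ agree on the tame locus. Now localize $c_m(\calF)$ on the zero scheme of its section. By lemma \ref{tame} this scheme and a neighbourhood of it are common to $P$ and $Q(\beta)$.
\end{proof}

\subsection{Raising the degree}

Let $Y=\sum y_j$, and denote the universal quasimap over $\hat Q=Q(\hat\beta)$ by $(\hat L_\rho,\hat s_\rho)$. Here $\hat Q$ is defined with the same $n$, $m$, $B$ and $\delta$ as before. The $\hat s_\rho$ give a section of the vector bundle
\[
\calE=\bigoplus_\rho\pi_*(\hat L_\rho|_{w_\rho Y}).
\]
It vanishes precisely where each $\hat s_\rho$ comes from a section $s_\rho$ of $L_\rho:=\hat L_\rho(-w_\rho Y)$. As $\sum w_\rho v_\rho=0$, the $(L_\rho,s_\rho)$ then form a quasimap of class $\beta$, which agrees with the given one outside $Y$. The stability conditions of the two quasimaps are equivalent, since $\calA$ only matters on components without auxiliary points. So the zero scheme is $Q(\beta)$. The above formula for $L_\rho$ extends $\calF$ to all of $\hat Q$.

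\begin{lemma}\label{twist}
In the Chow group of $\hat Q$ we have
\[
c_m(\calF)\cap[Q(\beta)]^{\vir}=c_m(\calF)\,c_{\mathrm{top}}(\calE)\cap[\hat Q^{\main}].
\]
\end{lemma}

\begin{proof}
On a component of degree $e$ of a tame map, $L_\rho$ has degree at least $-e$, and there are at least $e$ auxiliary points. Hence the tame locus lies in the free locus of $\hat Q$. There the exact sequences
\[
0\to L_\rho\to\hat L_\rho\to\hat L_\rho|_{w_\rho Y}\to0
\]
show that $R\pi_*\bigoplus L_\rho$ is the complex of vector bundles $\pi_*\bigoplus\hat L_\rho\to\calE$, and the free locus is open in the total space of its first term. So on the tame locus $[Q(\beta)]^{\vir}$ is the localized top Chern class of $\calE$ applied to $[\hat Q^{\main}]$. The difference of these two classes on $Q(\beta)$ is therefore supported on the complement of the tame locus. There $\calF$ has a nowhere vanishing section by lemma \ref{tame}, so $c_m(\calF)$ kills the difference.
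\end{proof}

\subsection{The correspondence}

It remains to translate the right hand side of lemma \ref{twist} into tropical terms.

\begin{theorem}\label{main1}
Let $X$ be a smooth projective toric variety and $\beta\neq0$ an effective curve class. For all $n\geq0$, all $a_i\geq0$ and all $\gamma_i\in H^*(X)$,
\[
\langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)\rangle^X_\beta
=\deg\Big(\prod_{i=1}^n\bar\psi_{x_i}^{\,a_i}\cdot\ev_{x_i}^*(\gamma_i)\cdot\calM_n^{\vir}(\beta)\Big).
\]
\end{theorem}

\begin{proof}
The space $U=U_{n+m}(\hat\beta)$ dominates $\hat Q^{\main}$ with degree $\hat\beta!$. By lemmas \ref{compare}, \ref{rigid} and \ref{twist} it suffices to show that $\Psi_i$ is represented by $\bar\psi_{x_i}$, and that $\calE$ and $\calF$ have filtrations whose graded pieces are line bundles represented by the $e_{\rho jc}$ and the $h_j$.

Let $\Mbar$ be the space of stable curves marked by all leaves. The morphism $\Mbar\to\overline H$ forgets the non-contracted leaves, to which we give weight $0$. Over the general point of a boundary divisor it collapses one side of the node if and only if this side has weight at most $1$. Collapsing a side subtracts the boundary divisor from the cotangent classes of its markings, and it makes any two of its points meet to first order (cf.\ \cite{AG08}). The sides of weight at most $1$ containing $y_j$ are the elements of $\calI(y_j)$. So the cotangent class at $y_j$ is represented by $\bar\psi_{y_j}$, and the divisor $\{y_j=y_k\}$ by $\lambda_j(y_k)$. This holds for $\hat Q$ as well as for $\overline H$, since their universal curves agree near the $y_j$.

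Similarly, the cotangent class of $\overline H$ at $x_i$ is represented by $\psi_{x_i}-\sum\varphi_I$, where $I$ runs through the elements of $\calI(x_i)$ without auxiliary leaves. The boundary divisors subtracted in $\Psi_i$ contribute the remaining elements of $\calI(x_i)$. Thus $\Psi_i$ is represented by $\bar\psi_{x_i}$.

Next, the line bundle $y_j^*\hat L_\rho$ has the section $\hat s_\rho(y_j)$, which does not vanish on $U$. Extend an arc to a family in $\hat Q$, and let $C_0$ be the component of the special fibre containing $y_j$. It belongs to the weighted stable limit curve, so it corresponds to the vertex at the end of the path given by $\calI(y_j)$. This vertex has position $\overline{\ev}_j$. At the general point of $C_0$ the quasimap is a morphism, so $\hat s_\rho$ vanishes along $C_0$ to order $\varphi_\rho(\overline{\ev}_j)$. Its other zeros near $y_j$ are the sections belonging to the leaves $b$ of direction $v_\rho$, and they meet $y_j$ to order $\lambda_j(b)$. Hence $y_j^*\hat L_\rho$ is represented by $u_{\rho j}$.

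Finally, adding one point at a time gives filtrations of $\calE$ and $\calF$ with graded pieces
\[
y_j^*\hat L_\rho\Big(-cy_j-w_\rho\sum_{k<j}y_k\Big)
\qquad\text{and}\qquad
y_j^*\calA\Big(-\sum_{k<j,\;k\sim j}y_k\Big),
\]
where $\calA=\bigotimes\hat L_\rho(-w_\rho Y)^{\alpha_\rho}$. Now $y_j^*\calO(-y_j)$ is the cotangent line, and $y_j^*\calO(y_k)$ belongs to the divisor $\{y_j=y_k\}$. So these pieces are represented by $e_{\rho jc}$ and $h_j$.
\end{proof}

\begin{remark}
The theorem includes classes with negative entries, for example the class of an exceptional curve. It also shows that the right hand side does not depend on $A$ and $w$. The numbers $m$ and $|\hat\beta|$ are large, and we do not claim that the formula is efficient for computations.
\end{remark}

\section{Varieties without correction terms}\label{sec3}

Let $Z$ be the smooth toric threefold with rays $v_1,\dots,v_5$ subject to
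\[
v_1+v_2+v_5=0,\qquad v_3+v_4=v_1+v_2,
\]
whose maximal cones are spanned by two of $v_1,v_2,v_5$ and one of $v_3,v_4$. It is a $\PP^2$-bundle over $\PP^1$ and the small resolution of the quadric cone over $\PP^1\times\PP^1$. Its exceptional curve $D_1\cap D_2$ has anticanonical degree zero.

\begin{proposition}\label{sufficient}
Let $X$ be a product of projective spaces, a toric del Pezzo surface or $Z$. Let $\beta\neq0$ and $n\geq1$, and let $a_k=0$ unless $\gamma_k=\pt$. If $\beta$ is positive or some $\gamma_k$ is $\pt$, then
\[
\langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)\rangle^X_\beta
=\langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)\rangle^{\trop}_\beta.
\]
\end{proposition}

\begin{proof}
We first show that only the main component of $\Mbar_{0,n}(X,\beta)$ contributes. Let $E\subset X$ be the union of the irreducible curves whose class is not positive. For products of projective spaces it is empty, and for del Pezzo surfaces it consists of the $(-1)$-curves. For $Z$ it is $D_1\cap D_2$, because $D_1\sim D_2$ and the other $D_\rho$ are nef. A stable map is free unless it has a non-constant component mapping to $E$. The virtual class differs from the class of the main component by a combination of irreducible substacks $W$ of dimension $|\beta|+r-3+n$ consisting of maps which are not free. We claim that the integrand vanishes on each $W$.

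Let $f:C\to X$ be a general member of $W$. Let $C'$ be the union of those connected components of $f^{-1}(E)$ on which $f$ is not constant. If a marking with a point condition lies on $C'$, its evaluation map sends $W$ to $E$ and we are done. Otherwise no Psi-class sits on $C'$. Let $C_1,\dots,C_k$ be the connected components of the closure of $C\setminus C'$. With their attaching points marked, they are free stable maps of classes $\eta_1,\dots,\eta_k\neq0$. On a generically finite cover of $W$, the integrand is pulled back along the map recording these stable maps and the images in $E$ of the markings on $C'$. The attaching points lie on non-constant components which meet $E$ in finitely many points. So the image of this map has dimension at most
\[
n+\sum_{j=1}^k(|\eta_j|+r-3).
\]
It suffices to see that its dimension is less than $\dim W$. Note that $k=0$ means that there is no point condition, so that $\beta$ is positive. For $r=2$ the claim follows from $\sum|\eta_j|<|\beta|$ if $k\geq1$, and from $|\beta|\geq2$ if $k=0$. For $Z$ we have $\sum|\eta_j|=|\beta|$, and $k\geq1$ since the multiples of $[E]$ are not positive. A general free map misses the codimension two stratum $E$, so the bound improves by $k$. This proves the claim. In particular both invariants vanish if $\beta$ is not positive.

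Now let $\beta$ be positive. On a high model of $U_n(\beta)$ there are two cotangent lines at $x_k$, coming from $\Mbar_{0,n}(X,\beta)$ and from $\Mbar_{0,[n]\sqcup\Delta}$. They agree on $U_n(\beta)$, so they differ by a boundary divisor (cf.\ \cite[section 5]{MaRu20}). Consider an arc along which $\ev_k$ has its limit in $\TT$, and let $C_0$ be the component of the stable limit curve containing $x_k$. The map to $X$ extends to a neighbourhood of $x_k\in C_0$. We check that $C_0$ survives in the limit stable map. This is clear if the map is not constant on $C_0$. If it is constant, its value lies in $\TT$. Then each of the at least two other special points of $C_0$ is a marking, or leads to a branch with a marking, or leads to a branch which reaches the toric boundary and hence is not contracted. So $C_0$ survives in this case too, and the boundary divisor has order zero on the arc.

Thus $\ev_k$ maps the boundary divisor to $X\setminus\TT$, and its product with $\ev_k^*(\pt)$ vanishes. We may therefore use the Psi-classes of $\Mbar_{0,[n]\sqcup\Delta}$, and lemma \ref{compare} finishes the proof.
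\end{proof}

\section{Polynomiality and negative degrees}\label{sec4}

We now prepare the converse of proposition \ref{sufficient}. Only the invariants $\langle\tau_a(\pt)\prod\tau_0(\gamma_i)\rangle_\beta$ will be needed.

\subsection{The counting polynomial}

Let $N$ be the number of rays and $G=\ker((\CC^*)^N\to\TT)$. Let $V_1,\dots,V_n\subset X$, $n\geq1$, be very general complete intersections of very ample divisors, where $V_i=X$ is allowed. Denote their classes by $\gamma_i$ and the sum of their codimensions by $c$. Classes of this kind span $H^*(X)$.

Let $\bA$ be the vector space of pairs $(\xi,s)$, where $\xi\in\CC^n$ and $s=(s_\rho)$ is a tuple of polynomials in $\zeta$ of degree less than $n$. Let $\Gamma^\circ\subset\bA$ be the set where the $\xi_i$ are distinct and each $s(\xi_i)$ lies in $(\CC^*)^N$ and maps to $V_i$. Its closure $\Gamma$ has pure codimension $c$. It is invariant under the action
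\[
(g,\lambda)\cdot(\xi,s)=(\lambda\xi,\;g\,s(\zeta/\lambda))
\]
of $G\times\CC^*$. Its equivariant class is a homogeneous polynomial
\[
T=T_{\gamma_1,\dots,\gamma_n}\in(\Sym H^2(X))[z]
\]
of degree $c$, which we regard as a function $T(\beta,z)$. For $n=1$ it does not involve $z$ and is a lift of $\gamma_1$ to $\Sym H^2(X)$.

For a class $\beta$ and a general $g\in(\CC^*)^N$, let $\bA_\beta$ be the affine space of pairs $(\xi,s)$ with $\xi\in\CC^n$ and
\[
s_\rho=g_\rho\zeta^{\beta_\rho}+\text{lower terms}\quad\text{if }\beta_\rho\geq0,\qquad s_\rho=0\quad\text{if }\beta_\rho<0.
\]
It has dimension $n+|\beta^+|$, and $\CC^*$ acts on it with positive weights through $\lambda\mapsto(\lambda^\beta,\lambda)$. Taking remainders modulo $\prod(\zeta-\xi_i)$ is an equivariant map $\red:\bA_\beta\to\bA$. Hence
\begin{equation}\label{pullback}
\red^*[\Gamma]=T(\beta,1)\,z^c\qquad\text{in }A^*_{\CC^*}(\bA_\beta)=\QQ[z].
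\end{equation}

\begin{lemma}\label{polynomial}
Let $\beta\neq0$ satisfy $\beta_\rho\geq n-1$ for all $\rho$, and put $a=|\beta|+n-c-2$. Then
\[
T(\beta,1)=\beta!\,\langle\tau_a(\pt)\,\tau_0(\gamma_1)\cdots\tau_0(\gamma_n)\rangle^{\trop}_\beta,
\]
where the right hand side is $0$ for $a<0$.
\end{lemma}

\begin{proof}
If we let $g$ vary, $\red$ becomes an open piece of a surjective homomorphism of vector bundles over $\CC^n$, so it is smooth. Hence for general $g$ the class $\red^*[\Gamma]$ is that of the closure of $\red^{-1}(\Gamma^\circ)$. Pull it back along the finite flat map $\CC^{[n]\sqcup\Delta}\to\bA_\beta$ given by ordering the roots of the $s_\rho$. All weights are now $1$, so $T(\beta,1)$ is the degree of a cone in $\CC^{[n]\sqcup\Delta}$. This cone is invariant under simultaneous translation of the coordinates. By Bertini's theorem it is generically reduced and has no component inside a diagonal. In particular it is empty if its dimension $a+2$ is less than $2$.

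The points with distinct coordinates, modulo affine transformations of $\zeta$, are the members of $U_{n+1}(\beta)$ which send the marking $x_0=\infty$ to the point $p\in\TT$ given by $g$. Under Kapranov's morphism $\Mbar_{0,\{0\}\sqcup[n]\sqcup\Delta}\to\PP(\CC^{[n]\sqcup\Delta}/\CC)$ the hyperplane class pulls back to $\psi_0$ (\cite{Kap93}). On a model of $U_{n+1}(\beta)$, the intersection $\ev_0^{-1}(p)\cap\bigcap\ev_i^{-1}(V_i)$ is proper and has no component in the boundary, again by Bertini. So the degree of the cone is $\psi_0^a\cdot\ev_0^*(\pt)\cdot\prod\ev_i^*\gamma_i$, and lemma \ref{compare} applies.
\end{proof}

\subsection{Excessive classes}

We will see that $T$ also detects curves inside the toric boundary. We start with a dimension count.

\begin{lemma}\label{dimension}
Let $p\in X$.
\begin{enumerate}
\item[(a)] The irreducible rational curves of class $\beta$ through $p$ form a family of dimension at most $|\beta^+|-2$. Equality holds if $\beta$ is the class of some irreducible rational curve and $p\in O_\beta$.
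\item[(b)] The connected curves through $p$ whose components are rational of classes $\eta_1,\dots,\eta_k$ form a family of dimension at most $\sum_j(|\eta_j^+|-1)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize a curve by Cox coordinates such that $\infty$ maps to $p$. Using $G$ we can fix the coefficients of the $\zeta^{\beta_\rho}$. There remain $|\beta^+|$ coefficients, and the affine group accounts for two of them. In the irreducible space of all tuples of class $\beta$, being a birational parametrization is an open condition, and the general tuple sends $\infty$ to $O_\beta$. By the torus action this gives the equality in (a). For (b), order the components so that the first contains $p$ and each further one meets an earlier one. The choice of the meeting point adds one parameter each time.
\end{proof}

By a \emph{degenerate cycle} we mean a reducible or non-reduced effective $1$-cycle with connected support and rational components.

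\begin{definition}
The class $\beta$ of an irreducible rational curve is \emph{excessive} if $|\beta^+|\geq3$, if $\beta_\rho\leq-2$ for some $\rho$, and if the supports of the degenerate cycles of class $\beta$ through a point of $O_\beta$ form a family of dimension less than $|\beta^+|-2$.
\end{definition}

\begin{proposition}\label{nonzero}
Let $\beta$ be excessive and $n=|\beta^+|-2$. Let $V_1,\dots,V_n$ be very general linear sections of codimension two in a projective embedding of $X$. Then $T(\beta,1)>0$.
\end{proposition}

\begin{proof}
All members of $\bA_\beta$ take the same value $p\in O_\beta$ at $x_0=\infty$. Let $\mathcal S$ be the set of stable maps of class $\beta$ with $x_0\mapsto p$ and $x_i\mapsto V_i$. A family of curves of dimension less than $n$ has no member meeting all $V_i$. So the cycle of a member of $\mathcal S$ is not degenerate. By lemma \ref{dimension}, the birational parametrizations with $x_0\mapsto p$ and $n$ further arbitrary points have $2n$ moduli. By Bertini, only finitely many of them satisfy the conditions $V_i$, and for these the points $x_0,\dots,x_n$ are distinct. Thus $\mathcal S$ is finite and its members have irreducible domain. Moreover, meeting $V_i$ is a linear condition on Chow forms. So the closure of the $n$-dimensional family of lemma \ref{dimension} (a) has a member meeting all $V_i$. This member is not degenerate, hence $\mathcal S\neq\emptyset$.

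The parametrizations of the members of $\mathcal S$ form finitely many surfaces in $\red^{-1}(\Gamma)$. We show that all other points $(\xi,s)$ of $\red^{-1}(\Gamma)$ lie on one curve. Write $s=\bar s+u\prod(\zeta-\xi_i)$ with $(\xi,\bar s)\in\Gamma$. Choose a germ of a curve $(\xi(t),\bar s(t))$ through this point which lies in $\Gamma^\circ$ for $t\neq0$, and put
\[
s(t)=\bar s(t)+(u+tu_0)\prod_i(\zeta-\xi_i(t))
\]
with a general $u_0\in\CC^N$. The irrelevant locus in $\CC^N$ has codimension at least two, so $s(t)$ has no base points on the affine line for small $t\neq0$. We obtain a rational map from the $(\zeta,t)$-plane to $X$ whose indeterminacy points near $t=0$ are exactly the base points of $s$.

After a base change and blow-ups over $t=0$, this map becomes a morphism, the central fibre is nodal, and the $\xi_i(t)$ are disjoint sections through its smooth locus. The tree over each base point of $s$ is not contracted. Adding $x_0=\infty$ to the central fibre gives a prestable map with $x_0\mapsto p$ and $x_i\mapsto V_i$. Its class is $\beta$: the pull-back of $\calO(D_\rho)$ differs from that of $\calO_{\PP^1}(\beta_\rho)$ by a combination of exceptional curves, and these have degree zero on the whole fibre. So its stabilization lies in $\mathcal S$. Hence exactly one component is not contracted, and $x_0,\dots,x_n$ are attached to it at distinct points.

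If this component is the original line, $s$ has no base points and $(\xi,s)$ parametrizes a member of $\mathcal S$. Otherwise it lies over a point $\zeta_0$. Then all $\xi_i$ equal $\zeta_0$, and $s$ is the constant map to $p$ outside $\zeta_0$. This forces $s_\rho=g_\rho(\zeta-\zeta_0)^{\beta_\rho}$ for $\beta_\rho\geq0$, which leaves only the parameter $\zeta_0$.

Thus $\red^{-1}(\Gamma)$ is non-empty and has the expected dimension $n+|\beta^+|-2n=2$. So $\red^*[\Gamma]$ is a non-zero effective cycle. As the weights on $\bA_\beta$ are positive, its class is a positive multiple of $z^{2n}$, and \eqref{pullback} gives the claim.
\end{proof}

\section{The range of the uncorrected equality}\label{sec5}

\subsection{The quantum differential equation}

Put $H=H^*(X)$. Let $\Lambda=\QQ[[q]]$ be the Novikov ring, with monomials $q^\beta$ for the lattice points of the Mori cone, and let $R=\QQ[z][[q]]$. For a divisor class $D$ define an operator on $H[z^{\pm1}][[q]]$ by
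\[
\nabla_D(q^\beta\gamma)=q^\beta\,(D+z\,D\cdot\beta)\,\gamma.
\]
These operators commute. We abbreviate $\nabla_\rho=\nabla_{D_\rho}$ and write $T(\nabla)$ for the operator given by $T\in(\Sym H^2)[z]$. Let $\epsilon:H\to H^0=\QQ$ be the pairing with $\pt$.

Let $J(t,z)=z+t+O(z^{-1})$ be the big $J$-function. Its derivatives at $t=0$ are
\[
S_{\gamma_1,\dots,\gamma_n}=\delta_{n,1}\gamma_1+\sum_\beta q^\beta\,\ev_{0*}\Big(\frac{\prod_i\ev_i^*\gamma_i}{z-\psi_0}\cap[\Mbar_{0,n+1}(X,\beta)]^{\vir}\Big).
\]
We use the following known facts.
\begin{enumerate}
\item[(A)]
We have $S_1=1+O(z^{-2})$ and $\nabla_DS_\gamma=S_{D*\gamma}$, where $*$ is the small quantum product. Moreover $z^{n-1}S_{\gamma_1,\dots,\gamma_n}$ is an $R$-linear combination of the $S_\gamma$. This follows from the string and divisor equations and topological recursion (cf.\ \cite{Gi04}).
\item[(B)]
Consider Givental's series
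\[
I=\sum_\beta q^\beta I_\beta,\qquad I_\beta=\prod_\rho\frac{\prod_{j\leq0}(D_\rho+jz)}{\prod_{j\leq\beta_\rho}(D_\rho+jz)}.
\]
By the mirror theorem (\cite{Gi98}, and \cite{CCIT15} for arbitrary $X$) there is a $t(q)\in H\otimes\Lambda$ without constant term such that $I$ lies in the free $R$-module $\calH$ spanned by the $\partial_\gamma J(t(q),z)$. For Fano $X$ we have $t(q)=0$ and $I=S_1$. The module $\calH$ is stable under all $\nabla_D$. On the above generators, the pairing $(f,g)=\int_Xf(-z)g(z)$ is the Poincar\'e pairing (\cite{Gi04}).
\end{enumerate}
We have $\epsilon(I_\beta)=z^{-|\beta|}/\beta!$ for positive $\beta$, and $\epsilon(I_\beta)=0$ otherwise. If the rays with $\beta_\rho<0$ span a cone, then
\begin{equation}\label{leading}
I_\beta=\kappa_\beta\,z^{-|\beta|-\nu(\beta)}\prod_{\beta_\rho<0}D_\rho+\text{lower powers of }z,\qquad\kappa_\beta\in\QQ^*,
\end{equation}
and the leading term is not zero.

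The next lemma says that an element of $\calH$ is determined by its pairing with the point class.

\begin{lemma}\label{injective}
Let $f\in\calH$. If the classes occurring in $\epsilon(f)$ lie on finitely many hyperplanes of the form $\beta_\rho=j$, then $f=0$.
\end{lemma}

\begin{proof}
We first study $\calB=\calH/z\calH$. If $T_\alpha\in\Sym H^2$ lift a basis of $H$, the $T_\alpha(\nabla)I$ form a basis of $\calH$, since they do so modulo $q$. So $\calB$ is a quotient ring of $\Lambda\otimes\Sym H^2$. It is free over $\Lambda$ and has a perfect pairing for which all multiplications are self-adjoint. For positive $\beta$, the definition of $I$ gives
\[
\prod_\rho\prod_{j=0}^{\beta_\rho-1}(\nabla_\rho-jz)\,I=q^\beta I.
\]
Hence $\prod\nabla_\rho^{\beta_\rho}=q^\beta$ in $\calB$, and no $\nabla_\rho$ is a zero divisor. The positive classes generate $H_2(X,\ZZ)$. So these relations define the generic fibre of the map
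\[
\{x\in H_2(X,\CC):\text{all }x_\rho\neq0\}\to\mathrm{Hom}(H_2(X,\ZZ),\CC^*),\qquad x\mapsto\Big(\beta\mapsto\prod x_\rho^{\beta_\rho}\Big).
\]
Both sides are smooth of the same dimension, so the generic fibre is finite and \'etale (cf.\ \cite{OT09} for a similar argument). Therefore $\calB$ is reduced.

Next we show that $\calN=\{f\in\calH:\epsilon(f)=0\}$ is zero. Choose an ample real class which is injective on $H_2(X,\ZZ)$. Let $\KK$ be the field of series $\sum c_\beta q^\beta$ with $c_\beta\in\QQ(z)$ which have finitely many terms below each degree. Then $\calH\otimes_R\KK=H\otimes\KK$. Both $\calN$ and $\calN^\perp$ are stable under the $\nabla_D$, and $\pt\in\calN^\perp\otimes\KK$ by definition of $\calN$.

Suppose $\calN\neq0$, and order a homogeneous basis of $H$ by increasing degree. Choose $v\neq0$ in $\calN\otimes\KK$ whose first non-zero coordinate comes as late as possible, and scale this coordinate to $1$. In $\nabla_Dv$ this coordinate and all earlier ones vanish, so $\nabla_Dv=0$ for all $D$. Hence the lowest homogeneous component $v'$ of $v$ is independent of $q$. The coefficient of $q^0$ in the next degree then gives $Dv'=0$ for all $D$. As $H$ is generated by divisors, $v$ is a multiple of $\pt$. Thus $\calN\cap\calN^\perp\neq0$.

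Take $f\in\calN\cap\calN^\perp$ not divisible by $z$ in $\calH$. Its image $\bar f\neq0$ in $\calB$ satisfies $(b\bar f,\bar f)=0$ for all $b\in\calB$. So $\bar f^2=0$, a contradiction. Hence $\calN=0$.

Finally, let $f$ be as in the statement. A suitable product of operators $\nabla_\rho-jz$ maps $f$ into $\calN$, and so kills it. If $f\neq0$, divide it by the largest possible power of $z$ and reduce modulo $z$. This contradicts the fact that the $\nabla_\rho$ are not zero divisors in $\calB$.
\end{proof}

\begin{proposition}\label{necessary}
Assume that the tropical and the classical invariants $\langle\tau_a(\pt)\prod\tau_0(\gamma_i)\rangle_\beta$ coincide for all $\beta\neq0$, or that $X$ is Fano and they coincide for all positive $\beta\neq0$. Then:
\begin{enumerate}
\item[(a)] The class $\beta$ of an irreducible curve satisfies $|\beta|+\nu(\beta)\geq2$ and $|\beta|\geq0$.
\item[(b)] There is no excessive class.
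\end{enumerate}
\end{proposition}

\begin{proof}
For $\gamma_i$ and $T$ as in section \ref{sec4}, put
\[
f=T(\nabla)I-z^{n-1}S_{\gamma_1,\dots,\gamma_n}.
\]
Let $\beta\neq0$ be a class which is not positive or has all $\beta_\rho\geq n-1$. By lemma \ref{polynomial}, the coefficient of $q^\beta$ in $\epsilon(f)$ is $z^{c-|\beta|}$ times the difference of the tropical and the classical invariant. We claim that $I=S_1$ and $f=0$.

Suppose first that the invariants coincide for all $\beta$. For $n=1$ we then get $\epsilon(f)=0$. Choose a basis of $H$ consisting of $1$ and classes of complete intersections, put $S'_\gamma=T_\gamma(\nabla)I\in\calH$ on this basis, and extend $\Lambda$-linearly. By (A),
\[
\epsilon(\nabla_DS'_\gamma-S'_{D*\gamma})=\epsilon(\nabla_DS_\gamma-S_{D*\gamma})=0.
\]
So lemma \ref{injective} gives $\nabla_DS'_\gamma=S'_{D*\gamma}$. Both $S'_\gamma$ and $S_\gamma$ equal $\gamma$ modulo $q$. A term $q^\beta\Phi$ of lowest degree in $S'-S$ satisfies $z(D\cdot\beta)\Phi+[D,\Phi]=0$. As $[D,\cdot\,]$ is nilpotent, $\Phi=0$. Thus $S'=S$. In particular $I=S_1$, and (A) shows that $f\in\calH$ for every $n$. The classes occurring in $\epsilon(f)$ have an entry in $\{0,\dots,n-1\}$, so $f=0$ by lemma \ref{injective}.

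Now suppose that $X$ is Fano. Then $I=S_1$ and $f\in\calH$ by (A) and (B). The series $f$ is homogeneous if we put $\deg z=1$ and $\deg q^\beta=|\beta|$. These degrees are positive, so $f$ is a finite sum of terms $q^\eta T_\eta(\nabla)I$ with $T_\eta\in(\Sym H^2)[z]$. At $z=1$, the coefficient of $q^\beta$ in $\epsilon(f)$ is therefore
\[
\sum_\eta\frac{T_\eta(\beta-\eta,1)}{\prod_\rho(\beta_\rho-\eta_\rho)!},
\]
where $1/x!$ denotes the entire reciprocal Gamma function. As a function on $H_2(X,\CC)$, this is a rational function times $1/\prod\beta_\rho!$. It vanishes on the Zariski dense set of integral classes with all $\beta_\rho\geq n$, hence everywhere. So $\epsilon(f)=0$, and again $f=0$.

Since $I=S_1=1+O(z^{-2})$, formula \eqref{leading} gives $k|\beta|+\nu(\beta)\geq2$ for the class $\beta$ of an irreducible curve and all $k\geq1$. This proves (a).

For (b), let $\beta$ be excessive and choose $n$ and the $V_i$ as in proposition \ref{nonzero}. Then $T(\beta,1)\neq0$ and $c=2n$. By \eqref{leading}, the coefficient of $q^\beta$ in $T(\nabla)I$ has degree
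\[
2n-|\beta|-\nu(\beta)=n-2+|\beta^-|-\nu(\beta)\geq n-1
\]
in $z$. The coefficient of $q^\beta$ in $z^{n-1}S_{\gamma_1,\dots,\gamma_n}$ has degree at most $n-2$. This contradicts $f=0$.
\end{proof}

\subsection{Varieties without excessive classes}

We recall two results from toric Mori theory. By \cite{Re83}, every extremal ray of $X$ is generated by a class $\ell$ with $s+1\geq2$ positive entries, all equal to $1$. The contraction $X\to\bar X$ of the ray is an isomorphism outside $V=\overline{O_\ell}$ and restricts to a $\PP^s$-bundle $V\to W$, and $\ell$ is the class of a line in a fibre. By \cite{FS09}, if all $D_\rho$ are nef, then $X$ is a product of projective spaces.

\begin{lemma}\label{extremal}
If $\nu(\ell)>0$ and $\dim V\geq2$, then $X$ has an excessive class.
\end{lemma}

\begin{proof}
If $s\geq2$, take the class $\beta=2\ell$ of a conic. A degenerate cycle of this class consists of lines. By lemma \ref{dimension}, those through a given point have at most $2s-1<2s=|\beta^+|-2$ moduli. So $\beta$ is excessive.

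Let $s=1$, so that $\dim W\geq1$. Fix an ample class on $\bar X$ and choose a torus-invariant curve in $W$ of minimal degree. Its degree is minimal among all curves in $W$. Over it lies a Hirzebruch surface in $V$. Let $\beta(0)$ be the class of a section and $\beta(e)=\beta(0)+e\ell$. For $e\geq e_0$, say, $\beta(e)$ is the class of a smooth section, has an entry at most $-2$, and satisfies $|\beta(e)^+|=2e+\kappa$ with a constant $\kappa$. Consider the degenerate cycles of class $\beta(e)$ through a point. Call a component \emph{horizontal} if it is not contracted in $\bar X$.

Suppose no horizontal component lies in $V$. By connectedness, every fibre in the cycle passes through one of the finitely many points where the horizontal components meet $V$. So the support is determined up to finitely many choices by its image in $\bar X$, which has fixed degree. The number of moduli is thus bounded independently of $e$.

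Suppose a horizontal component lies in $V$. By minimality it is the only horizontal component and has multiplicity one. Its class is $\beta(e')$ with $e'<e$, and there are at most $e-e'$ fibres. By lemma \ref{dimension} there are at most $|\beta(e')^+|-2+e-e'$ moduli. For $e'\geq e_0$ this is less than $2e+\kappa-2$. For the finitely many $e'<e_0$ with $\beta(e')$ effective it is $e+O(1)$. Hence $\beta(e)$ is excessive for large $e$.
\end{proof}

\begin{lemma}\label{threefolds}
A toric threefold with the properties (a) and (b) of proposition \ref{necessary} is a product of projective spaces or $Z$.
\end{lemma}

\begin{proof}
Call an irreducible rational curve \emph{bad} if it is not torus-invariant and has degree at most $-2$ on some $D_\rho$. Suppose that a bad curve exists, and let $\beta$ be the class of one of minimal degree with respect to an ample class. Then $\nu(\beta)=1$, so $|\beta|\geq1$ by (a), and $|\beta^+|-2\geq|\beta|$. The components of a degenerate cycle of class $\beta$ are not bad. Such a component, of class $\eta$, has at most $|\eta|$ moduli. For invariant curves this follows from $|\eta|\geq0$. For the others, lemma \ref{dimension} gives the bound $|\eta^+|=|\eta|$ if the curve meets $\TT$, and $|\eta^+|-1\leq|\eta|$ if it lies in some $D_\rho$. A component through a given point of the surface $O_\beta$ is not invariant and has at most $|\eta^+|-2\leq|\eta|-1$ moduli. In total there are at most $|\beta|-1$ moduli, so $\beta$ is excessive. By (b), there are no bad curves.

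It follows that $D_\rho$ has non-negative degree on every nef curve class of the surface $D_\rho$. Otherwise it would have degree at most $-2$ on some ample curve class of this surface. General Cox coordinates of an ample class define a birational parametrization, because $f(\zeta)=f(\zeta')$ is a condition of codimension two for $\zeta\neq\zeta'$. This would give a bad curve.

Consider an invariant curve $C=D_1\cap D_2$. Its self-intersection in $D_1$ is $D_2\cdot C$. If this is non-negative, $C$ is nef in $D_1$, and so $D_1\cdot C\geq0$. Since $-K_X\cdot C\geq0$, the two normal degrees are therefore both non-negative or both $-1$. Hence every $D_\rho$ is a del Pezzo surface. No two of its $(-1)$-curves meet, as their sum would be nef with $D_\rho$-degree $-2$. So $D_\rho$ is $\PP^2$, $\PP^1\times\PP^1$ or $\FF_1$.

If all normal degrees are non-negative, all $D_\rho$ are nef and $X$ is a product of projective spaces. Otherwise let $E=D_1\cap D_2$ have normal degrees $(-1,-1)$, and let its fixed points lie on $D_3$ and $D_4$. Then $v_3+v_4=v_1+v_2$ and $D_1\cong D_2\cong\FF_1$. The curve $F=D_1\cap D_3$ is a fibre of $D_1$, and $E+F$ is nef in $D_1$. So $D_1\cdot F\geq1$, that is, $F$ has positive self-intersection in $D_3$. The same holds for the adjacent curve $D_2\cap D_3$, which forces $D_3\cong\PP^2$. Likewise $D_4\cong\PP^2$. The third neighbour $v_5$ of $v_3$ in the fan is the fourth neighbour of $v_1$ and of $v_2$, hence also the third neighbour of $v_4$. The six maximal cones found in this way form a complete fan. The relation given by the class of $F$ is $v_1+v_2+v_5=0$. Thus $X=Z$.
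\end{proof}

\subsection{The classification}

We can now collect the results.

\begin{theorem}\label{main2}
For a smooth projective toric variety $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] The equality
\[
\langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)\rangle^{\trop}_\beta
=\langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)\rangle^X_\beta
\]
holds for all $\beta\neq0$ whenever $\gamma_1=\pt$ and $a_k=0$ for all $k$ with $\gamma_k\neq\pt$.
\item[(b)] $X$ is a product of projective spaces, a toric del Pezzo surface or the threefold $Z$.
\end{enumerate}
For these varieties and positive $\beta$ the equality holds without the assumption $\gamma_1=\pt$. For every other toric Fano variety it fails for some positive $\beta$.
\end{theorem}

\begin{proof}
The statements about the varieties in (b) are proposition \ref{sufficient}. Conversely, assume (a), or assume that $X$ is Fano and (a) holds for positive classes. Then $X$ has the two properties of proposition \ref{necessary}. We show that it occurs in (b). For $r=1$ there is nothing to prove, and $r=3$ is lemma \ref{threefolds}.

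For $r=2$, an invariant curve of self-intersection $-k<0$ has $|\beta|+\nu(\beta)=3-k$. So $k=1$, and $X$ is a del Pezzo surface.

Let $r\geq4$ and suppose that an extremal class $\ell$ has $\nu(\ell)>0$. By lemma \ref{extremal}, $\overline{O_\ell}$ is a curve. Then $|\ell^+|=2$ and $\nu(\ell)=r-1$, so $|\ell|\leq3-r<0$. This contradicts proposition \ref{necessary} (a). Hence all $D_\rho$ are nef, and $X$ is a product of projective spaces.
\end{proof}

\begin{remark}
For the blow-up of $\PP^3$ in a point, the class of a conic in the exceptional plane is excessive. The proof shows that already the invariants $\langle\tau_a(\pt)\,\tau_0(\gamma)^4\rangle_\beta$, with $\gamma$ the square of an ample class, differ for some positive $\beta$. The theorem also shows that the equality is not preserved under products: it holds for $\FF_1$ and $\PP^1$, but not for $\FF_1\times\PP^1$.
\end{remark}

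\begin{remark}
Let $X$ be a variety outside the list which is not Fano. Our argument then finds a discrepancy either in a positive class, or as a non-zero classical invariant in a class without tropical curves. We have not shown that the first alternative always occurs. In either case theorem \ref{main1} computes the classical number tropically.
\end{remark}

\end{document}
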